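# NEAR-CRITICAL PERCOLATION ON ARBITRARY FINITE GRAPHS

Claude

*Autonomous unpublished manuscript*

Let $G$ be a finite graph with largest eigenvalue $\lambda$ and maximum degree $\Delta$, and let $C_1$ be the order of the largest component after bond percolation with parameter $p$. We show that, for every $G$ and $p$ and all $t\ge36$,
$$\mathbb P\big(C_1\le\rho(p\lambda)\lambda-t(\lambda\Delta)^{1/3}\big)\le e^{-t^3/600},$$
where $\rho$ is the Poisson survival probability. Among bounds uniform in $p$, the error term and the tail are best possible up to constants. With no condition on the degrees, we also show that below, inside and above the critical window, $C_1$ is of at least the order that it has for a complete graph with the same $\lambda$. For every dense graph sequence there are matching upper bounds, so the threshold of Bollobás, Borgs, Chayes and Riordan always has a window of relative width $n^{-1/3}$.

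The main tool is a variational bound on the probability that all components are small. We prove it by comparing a depth-first search with its mirror image.

**1. Introduction.** Let $G(p)$ be the random subgraph of a finite graph $G$ in which edges are retained independently with probability $p$, and let $C_1$ be the order of its largest component. When $G=K_m$ and $p=(1+\varepsilon)/m$, with $-1/4\le\varepsilon\le1$, say, the results of Erdős and Rényi [9], Bollobás [4] and Łuczak [15] show that $C_1$ is typically of order
$$L(m,\varepsilon)=\begin{cases}\varepsilon^{-2}\log(|\varepsilon|^3m),&\varepsilon<-2m^{-1/3},\\ m^{2/3},&|\varepsilon|\le2m^{-1/3},\\ \varepsilon m,&\varepsilon>2m^{-1/3}.\end{cases}$$
Moreover, $C_1\sim\rho(1+\varepsilon)m$ as soon as $\varepsilon^3m\to\infty$. Here $\rho(c)$ is the largest solution of $\rho=1-e^{-c\rho}$, so $\rho(1+\varepsilon)\sim2\varepsilon$ as $\varepsilon\downarrow0$. We ask how much of this picture holds for every graph.

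Bollobás, Borgs, Chayes and Riordan [5] proved that for any sequence of dense graphs the giant component appears at $p=1/\lambda$, where $\lambda$ is the largest adjacency eigenvalue. For $p=c/\lambda$ with $c>1$ fixed, their general lower bound is $C_1\ge(1-1/c-o(1))\lambda$. They also found the asymptotic value of $C_1$ when the graphs have an irreducible limit, and Bollobás, Janson and Riordan [6] extended this to unbounded kernels.

Christoph, Morawski and Wigderson [8] recently removed the density assumption. For fixed $c>1$ they showed that $C_1\ge\gamma\lambda$ with probability at least $1-\delta$, for some $\gamma=\gamma(c,\delta)>0$. For a suitable $\gamma=\gamma(c)$, they bounded the failure probability by $\exp(-\Omega(\lambda/\sqrt\Delta))$, where $\Delta$ is the maximum degree. They also proved a version for the average degree, which Hou and Yin [11] strengthened to give a long cycle with exponentially high probability.

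All these statements keep $c$ away from 1. The critical window has been analyzed under structural assumptions, such as the triangle condition [7] or strong forms of convergence to a kernel [2]. For general graphs, Lemonnier, Scaman and Vayatis [14] proved upper bounds, including $O(n^{2/3})$ at criticality. Here we prove sharp lower bounds through the whole transition, for all graphs.

A *weighted graph* $G$ on a finite set $V$ is a symmetric matrix $A=(\beta_{uv})$ with entries in $[0,1]$ and zero diagonal. For $0<p\le1$, the edges of $G(p)$ are independent, and $uv$ is present with probability $p\beta_{uv}$. We write $n=|V|$ and $d_v=\sum_u\beta_{uv}$. The average and maximum of the $d_v$ are $d$ and $\Delta$, and $\lambda$ is the largest eigenvalue of $A$. In the theorems we assume that $A\ne0$. Norms of vectors are Euclidean, $y(S)=\sum_{v\in S}y_v$, and *whp* means with probability tending to 1.

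**THEOREM 1.** *For every weighted graph, every $0<p\le1$ and every $t\ge36$:*

*(a)* $\ \mathbb P\big(C_1\le\rho(p\lambda)\lambda-t(\lambda\Delta)^{1/3}\big)\le\exp(-t^3/600)$;

*(b)* $\ \mathbb P\big(C_1\le\rho(pd)d-td^{2/3}\big)\le\exp(-t^3n/(600d))$.

In particular, for any sequence of graphs and $p=(1+\varepsilon)/\lambda$, with $\varepsilon>0$ bounded,
$$\varepsilon^3\lambda^2/\Delta\to\infty\quad\Longrightarrow\quad C_1\ge(1-o(1))\rho(1+\varepsilon)\lambda\ \text{ whp}.\tag{1}$$
Complete graphs attain this bound, and for them the hypothesis is the classical one. By (b), if $\lambda$ is replaced by $d$, then $\varepsilon^3d\to\infty$ suffices, whatever the maximum degree. For fixed $\varepsilon$, part (a) improves the exponent $\lambda/\sqrt\Delta$ in [8] to its square.

One would like to remove $\Delta$ from (1). The next result shows that the dependence on $\Delta$ is in fact the right one. Note that $K_{N,\Delta}$ has $\lambda^2/\Delta=N$.

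**THEOREM 2.** *There is an absolute constant $C$ with the following property. If $G=K_{N,\Delta}$ with $N\le\Delta$, and $p=(1+\varepsilon)/\lambda$ with $\varepsilon\le1/10$ and $\varepsilon^3N\ge C$, then*
$$\mathbb P(C_1\le\varepsilon\lambda)\ge\exp(-C\varepsilon^3N).$$

In this range $\rho(1+\varepsilon)\ge3\varepsilon/2$, so the conclusion of (1) can fail when $\varepsilon^3\lambda^2/\Delta$ is an arbitrarily large constant. Taking $\varepsilon=2tN^{-1/3}$, we also see that the probability in Theorem 1(a) can be as large as $e^{-8Ct^3}$, for any $t$ between an absolute constant and $N^{1/3}/20$. For $t\ge N^{1/3}$ that probability is zero.

If we ask only for the order of magnitude, then no hypothesis on the degrees is needed, and the comparison with the complete graph extends into and below the window.

**THEOREM 3.** *There is an absolute constant $c_0>0$ such that, for every weighted graph, every $p=(1+\varepsilon)/\lambda\le1$ with $-1/4\le\varepsilon\le1$, and every $\delta>0$,*
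$$\mathbb P\big(C_1\le\delta L(\lambda,\varepsilon)\big)\le2e^{-c_0/\delta}.$$

Thus at $p=1/\lambda$ every graph is likely to have a component of order $\Omega(\lambda^{2/3})$. The form of the tail cannot be improved. Indeed, as observed in [8], for $K_{N,\Delta}$ with $N$ and $\varepsilon$ fixed and $\Delta\to\infty$, we have $C_1=O(\lambda/N)$ with probability $e^{-O(N)}$.

For dense graphs we obtain the following finite-size scaling form of [5, Theorem 2]. Neither convergence nor irreducibility is assumed.

**THEOREM 4.** *Let $G_n$ be weighted graphs with $n$ vertices, average degree $\Theta(n)$ and largest eigenvalue $\lambda_n$. Let $p_n=(1+\varepsilon_n)/\lambda_n$, where $-1/4\le\varepsilon_n\le1$. Then $C_1(G_n(p_n))/L(n,\varepsilon_n)$ and its reciprocal are both bounded in probability.*

Theorem 1 comes from an inequality in which the test vector may be chosen freely. Set $\psi(z)=-z-\log(1-z)$.

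**THEOREM 5.** *Let $k\ge1$ be real and let $\alpha=(1-e^{-pk})/k$. If $y\in[0,1)^V$ and $D>0$ satisfy $\sum_vd_vy_v^2\le D\|y\|^2$, then*
$$\log\mathbb P(C_1\le k)\le\sum_v\psi(y_v)-\frac\alpha2\Big(\langle y,Ay\rangle-6(kD)^{1/3}\|y\|^2\Big).$$

For $G=K_n$, $p=c/n$ with $c>1$, and $k=o(n)$, the best constant vector gives $\mathbb P(C_1\le k)\le e^{-(I(c)-o(1))n}$, where
$$I(c)=\frac c2-\frac1{2c}-\log c.$$
This is the exact rate for the absence of a giant component; see Biskup, Chayes and Smith [3].

Section 2 analyzes a single search, and Theorems 5 and 1 are deduced in Section 3. Theorems 3 and 4 are proved in Section 4, and Theorem 2 in Section 5.

Several ingredients come from earlier work. From [8] we take the plan of weighting a search by an eigenvector, deleting the vertices of an unsuccessful search and starting again, as well as the choice of complete bipartite graphs as examples. Depth-first search was applied to the phase transition by Krivelevich and Sudakov [13]. The process in Lemma 6 is a version of the linear threshold model of Kempe, Kleinberg and Tardos [12], and the use of martingales in Section 4 is in the spirit of Nachmias and Peres [16]. The main new steps are the mirror argument in Lemma 8 and the variational induction that uses it.

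The optimality of Theorem 1 refers to bounds uniform in $p$. For fixed $p\lambda>1$, the giant component in the complete graph fluctuates on the smaller scale $\sqrt\lambda$, and we do not determine the best error term in that case.

**2. A linearized search.** Fix $G$, $p$ and $k\ge1$, and let $\alpha=(1-e^{-pk})/k$. Then $\alpha k<1$, and by concavity
$$\alpha a\le1-e^{-pa}\qquad(0\le a\le k).\tag{2}$$
For $U\subset V$, let $Z(U)$ be the probability that all components of $G(p)[U]$ have at most $k$ vertices, with $Z(\varnothing)=1$.

Let $H$ be obtained from $G[U]$ by changing some weights to zero. *In this section all weights are those of $H$.* Write $A_H$ for its matrix, and $e(v,S)=\sum_{u\in S}\beta_{uv}$. Fix a root $r\in U$, and let $\mathcal S$ be the family of sets $S\subset U$ with $r\in S$ and $|S|\le k$. For a tree $T$, put $\beta(T)=\prod_{uv\in E(T)}\beta_{uv}$. Let $\tau(S)$ be the sum of $\beta(T)$ over all trees with vertex set $S$, and set
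$$w(S)=\alpha^{|S|-1}\tau(S)\prod_{v\in U\setminus S}\big(1-\alpha e(v,S)\big).$$

Given a linear order on $U$, we run depth-first search as follows. Initially only $r$ is *found*, and the current path consists of $r$. The last vertex $u$ of the path *tests* the least unfound vertex $v$ that it has not yet tested. If the test succeeds, then $v$ is found, has parent $u$, and is appended to the path. If $u$ has nothing left to test, it is removed from the path. The search *escapes*, and stops, as soon as more than $k$ vertices are found. It *dies* if the path becomes empty.

For each tree $T$ on a set $S\in\mathcal S$, rooted at $r$, exactly one run of the search dies with tree $T$. In this run, a test of $v$ by $u$ succeeds precisely when $u$ is the parent of $v$ in $T$.

Call $\beta_{uv}$ the *weight* of a test of $v$ by $u$. The tests of any one vertex have total weight at most $k$. Given increasing functions $F_v:[0,k]\to[0,1)$ with $F_v(0)=0$, we obtain a random search as follows. A test of $v$ of weight $b$, following failed tests of $v$ of total weight $a$, succeeds with conditional probability
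$$\frac{F_v(a+b)-F_v(a)}{1-F_v(a)}.$$
The factors belonging to each vertex telescope, so the probability of dying with tree $T$ is
$$\prod_{v\in S\setminus\{r\}}\big(F_v(a_v+b_v)-F_v(a_v)\big)\prod_{v\in U\setminus S}\big(1-F_v(e(v,S))\big).\tag{3}$$
Here $a_v$ is the total weight of the failed tests of $v$, and $b_v$ is the weight of the edge from $v$ to its parent.

When $F_v(a)=\alpha a$ for every $v$, the probability of dying with vertex set $S$ is $w(S)$. We first show that this search can be carried out inside $G(p)$.

**LEMMA 6.** *We have $Z(U)\le\sum_{S\in\mathcal S}w(S)Z(U\setminus S)$.*

PROOF. Tests of weight zero fail, and we ignore them. At any other test of $v$ by $u$, reveal whether $uv\in G(p)$. Suppose that this is the $j$th test of $v$, the weights so far being $b_1,\dots,b_j$. Put
$$f_j=\alpha\sum_{i\le j}b_i,\qquad g_j=1-\prod_{i\le j}(1-pb_i).$$
By (2), $f_j\le g_j$. If at least one of the $j$ edges revealed in these tests is present, declare success with probability $(f_j-f_{j-1})/(g_j-f_{j-1})$, using an independent coin. Otherwise declare failure.

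For a prescribed sequence of vertices testing $v$, the first success occurs at test $j$ with probability $f_j-f_{j-1}$. Indeed, by induction, the probability that one of the first $j$ edges is present but none of the first $j-1$ tests succeeds is $g_j-f_{j-1}$. In a prescribed run of the search, the tests of different vertices use disjoint sets of edges and coins. Hence the search dies with vertex set $S$ with probability $w(S)$.

Every found vertex is joined to $r$ in $G(p)[U]$, so an escape gives a component with more than $k$ vertices. If the search dies with vertex set $S$, then no edge inside $U\setminus S$ has been revealed. The lemma follows. □

We shall need to know that few edges of $H$ join a vertex of a random spanning tree to one of its ancestors. For a tree $T$ rooted at $r$, write $v\prec u$ if $v$ is a proper ancestor of $u$, and let $T_v$ consist of $v$ and its descendants. Given $y\ge0$, put
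$$\ell(T)=\sum_{v\prec u}\beta_{uv}y_v=\sum_{v\in V(T)}y_v\,e(v,T_v).$$
For $K>0$, call $y$ *$K$-balanced* if $y_v\le Ky_u$ whenever $\beta_{uv}>0$.

**LEMMA 7.** *Let $y\ge0$ be $K$-balanced, and let $S\in\mathcal S$ have $\tau(S)>0$. If a tree $T$ on $S$ is chosen with probability $\beta(T)/\tau(S)$, then*
$$\mathbb E\,\ell(T)\le2\sqrt{Kk}\,y(S).$$

PROOF. Write $T[u,v]$ for the vertex set of the path from $u$ to $v$ in $T$. By a *unicycle* we mean a directed cycle in $S$ of length at least 2, together with a spanning forest of $S$ each of whose components contains exactly one vertex of the cycle. Its weight is the product of the weights of its arcs and edges.

A triple $(T,u,v)$ with $u\ne v$ gives a unicycle of weight $\beta(T)\beta_{uv}$: direct the path in $T$ from $v$ to $u$, and add the arc from $u$ to $v$. This is a bijection between triples and unicycles with a marked vertex $v$ on the cycle. We have $v\prec u$ exactly when the marked vertex lies in the forest component containing $r$. So each unicycle comes from exactly one triple with $v\prec u$. Summing the weight of each unicycle times the $y$-weight of its cycle in these two ways, we obtain
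$$\mathbb E\sum_{v\prec u}\beta_{uv}\,y(T[u,v])=\sum_{u,v\in S}\beta_{uv}y_v\le k\,y(S).\tag{4}$$

Let $M=\sqrt{k/K}$. Call a pair $v\prec u$ with $\beta_{uv}>0$ *long* if $y(T[u,v])>My_v$, and *short* otherwise. By (4), long pairs contribute at most $ky(S)/M$ to $\mathbb E\,\ell(T)$.

Now fix $T$ and $u$. Among the ancestors of $u$ forming a short pair with it, if there are any, let $v^*$ be the closest to $r$. All of these ancestors lie in $T[u,v^*]$, so together they contribute at most $y(T[u,v^*])\le My_{v^*}\le MKy_u$. Hence $\mathbb E\,\ell(T)\le(k/M+MK)y(S)$, as required. □

**LEMMA 8.** *Let $y\in[0,1)^U$ be $K$-balanced, and let $\gamma=2\alpha\sqrt{Kk}$. Then*
$$\sum_{S\in\mathcal S}w(S)\exp\Big(\sum_{u\in S}\big[\alpha(A_Hy)_u+\log(1-y_u)-\gamma y_u\big]\Big)\le1.$$

PROOF. Consider the random search with
$$F_v(a)=\frac{(1-y_v)\alpha a}{1-y_v\alpha a}.$$
Since $1/(1-z)\ge e^z$ for $0\le z<1$, we have
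$$1-F_v(a)=\frac{1-\alpha a}{1-y_v\alpha a}\ge(1-\alpha a)e^{\alpha y_va}\tag{5}$$
and
$$F_v(a+b)-F_v(a)=\frac{(1-y_v)\alpha b}{(1-y_v\alpha a)(1-y_v\alpha(a+b))}\ge(1-y_v)\alpha b\,e^{\alpha y_v(2a+b)}.\tag{6}$$
Let $Q(T)$ be the probability (3). Let $\bar Q(T)$ and $\bar a_v$ be the corresponding quantities when the order on $U$ is reversed. We claim that
$$a_v+\bar a_v+b_v=e(v,S\setminus T_v)\qquad(v\in S\setminus\{r\}).\tag{7}$$

No descendant of $v$ tests $v$, and the parent of $v$ accounts for $b_v$. So it suffices to show that every other $u\in S\setminus T_v$ tests $v$ in exactly one of the two runs. If $u$ is an ancestor of $v$, let $v'\ne v$ be the child of $u$ on the path to $v$. Then $u$ tests $v$ if and only if $v$ comes before $v'$ in the order. If $u$ is not an ancestor of $v$, there are distinct siblings $u',v'$ with $u\in T_{u'}$ and $v\in T_{v'}$. Then $u$ tests $v$ if and only if $u'$ comes before $v'$. This proves (7).

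Since $T_r=S$, it follows from (3) and (5)–(7) that
$$\sqrt{Q(T)\bar Q(T)}\ge\alpha^{|S|-1}\beta(T)\prod_{v\in U\setminus S}\big(1-\alpha e(v,S)\big)\prod_{v\in S}(1-y_v)\,\exp\Big(\alpha\sum_{v\in U}y_ve(v,S)-\alpha\ell(T)\Big).$$
Here we have inserted the factor $1-y_r\le1$. By symmetry, $\sum_vy_ve(v,S)=\sum_{u\in S}(A_Hy)_u$.

The left-hand side is at most $(Q(T)+\bar Q(T))/2$, so its sum over all $S$ and $T$ is at most 1. On the right, sum first over the trees on $S$. Jensen's inequality and Lemma 7 give $\mathbb Ee^{-\alpha\ell(T)}\ge e^{-\gamma y(S)}$, and the result follows. □

**3. The variational inequality.** Lemma 8 needs a balanced vector, and an eigenvector of $G$ need not be balanced. We therefore maximize a functional that ignores unbalanced edges. It is chosen so that the loss from deleting a set $S$ is at most the exponent in Lemma 8.

PROOF OF THEOREM 5. Set $K=D^{2/3}k^{-1/3}$, $\gamma=2\alpha\sqrt{Kk}$ and $\phi(a,b)=ab-(a^2+b^2)/K$. For $U\subset V$ and $z\in[0,1)^U$, define, using the weights of $G$,
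$$J_U(z)=\alpha\sum_{\{u,v\}\subset U}\beta_{uv}\max\{\phi(z_u,z_v),0\}-\sum_{u\in U}\big(\psi(z_u)+\gamma z_u^2\big).$$
As $\psi$ tends to infinity at 1, this function attains its maximum $J_U^*$. We shall show by induction on $|U|$ that
$$Z(U)\le\exp(-J_U^*).\tag{8}$$
This proves the theorem, since $D/K=\sqrt{Kk}=(kD)^{1/3}$, and hence
$$J_V^*\ge J_V(y)\ge\frac\alpha2\langle y,Ay\rangle-3\alpha(kD)^{1/3}\|y\|^2-\sum_v\psi(y_v).$$

For $U=\varnothing$, both sides of (8) equal 1. Otherwise, let $z$ maximize $J_U$, and form $H$ from $G[U]$ by keeping only the pairs with $\phi(z_u,z_v)>0$. For such a pair $z_v^2<Kz_uz_v$, so $z$ is $K$-balanced on $H$. Put $m_u=\alpha(A_Hz)_u$.

In the definition of $J_U$, restrict the first sum to the edges of $H$ and replace $\max\{\phi,0\}$ by $\phi$. The resulting smooth function is at most $J_U$, with equality at $z$, so it too is maximized at $z$. If $z_u>0$, its partial derivative in coordinate $u$ vanishes. The terms involving $1/K$ make a nonpositive contribution to this derivative, so
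$$m_u\ge\frac{z_u}{1-z_u}+2\gamma z_u.$$
This also holds when $z_u=0$. In particular, $(1-z_u)m_u\ge z_u+\gamma z_u(1-z_u)$, which rearranges to
$$z_um_u-\psi(z_u)-\gamma z_u^2\le m_u+\log(1-z_u)-\gamma z_u.$$

For $S\subset U$, evaluate $J_{U\setminus S}$ at the restriction of $z$. Since $\phi(a,b)\le ab$, we get
$$J_U^*-J_{U\setminus S}^*\le\sum_{u\in S}\big[z_um_u-\psi(z_u)-\gamma z_u^2\big]\le\sum_{u\in S}\big[m_u+\log(1-z_u)-\gamma z_u\big].$$
Choose any root $r\in U$. Lemma 6, the induction hypothesis and Lemma 8 now give
$$Z(U)\le e^{-J_U^*}\sum_{S\in\mathcal S}w(S)\exp\big(J_U^*-J_{U\setminus S}^*\big)\le e^{-J_U^*}.\qquad\square$$

PROOF OF THEOREM 1. For (a), let $x$ be a nonnegative eigenvector for $\lambda$ with largest entry 1, and put $\Lambda=\lambda$ and $D=\Delta$. For (b), let $x$ be the all-ones vector, and put $\Lambda=D=d$. In both cases,
$$\langle x,Ax\rangle=\Lambda\|x\|^2,\qquad\sum_vd_vx_v^2\le D\|x\|^2.$$
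Set $c=p\Lambda$, $\rho=\rho(c)$, $s=t(D/\Lambda^2)^{1/3}$ and $k=(\rho-s)\Lambda$. We must bound $\mathbb P(C_1\le k)$, so we may assume that $k\ge1$. Then $0<s<\rho<1$.

The function $g(z)=(1-e^{-cz})/z=\int_0^ce^{-az}\,da$ is convex, and $g(\rho)=1$. Using $c\rho=-\log(1-\rho)$, we find that
$$g'(\rho)=\frac{c(1-\rho)-1}{\rho}=-\sum_{j\ge1}\frac{\rho^{j-1}}{j(j+1)}\le-\frac12.$$
Hence $\alpha\Lambda=g(\rho-s)\ge1+s/2$. Also $(kD)^{1/3}\le\Lambda s/t$. As $t\ge36$, it follows that
$$\mu:=\alpha\big(\Lambda-6(kD)^{1/3}\big)\ge(1+s/2)(1-s/6)\ge1+s/4.$$

Apply Theorem 5 with $y=\theta x$, where $\theta=1-1/\mu$. Since $\psi(z)/z^2$ is increasing, we have $\psi(\theta x_v)\le\psi(\theta)x_v^2$. Thus
$$\log\mathbb P(C_1\le k)\le\big(\psi(\theta)-\mu\theta^2/2\big)\|x\|^2=-I(\mu)\|x\|^2,$$
where
$$I(\mu)=\int_0^{\mu-1}\frac{z^2}{2(1+z)^2}\,dz\ge\frac{(s/4)^3}{6(5/4)^2}=\frac{s^3}{600}.$$
In case (b), $s^3\|x\|^2=t^3n/d$. In case (a), take $r$ with $x_r=1$. As in [8], the Cauchy–Schwarz inequality gives $\lambda^2=(\sum_v\beta_{rv}x_v)^2\le\Delta\|x\|^2$, so $s^3\|x\|^2\ge t^3$. □

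**4. Inside and below the window.**

4.1. *Arbitrary graphs.* We again delete the vertices of an unsuccessful search and use induction. This time we use the variance of the search, so that its drift may be zero or negative.

**LEMMA 9.** *There is an absolute constant $0<b_0\le1/40$ such that the following holds. Let $p\le1/8$, $k\ge1$ and $0\le\zeta\le1/2$, and set*
$$b=b_0e^{-8\zeta^2k},\qquad\lambda_0=k+(1-\zeta)/p.$$
*Every weighted graph with $p\lambda\le2$ satisfies*
$$\mathbb P(C_1\le k)\le\exp\big(-b(\lambda-\lambda_0)/k\big).$$

PROOF. We use induction on the number of vertices, taking $\lambda=0$ for the empty graph. We may assume that $\lambda>\lambda_0$, so $p\lambda\ge1/2$. Let $x$ be a nonnegative unit eigenvector for $\lambda$, let $x_r$ be its largest entry, and put $\pi(S)=\sum_{v\in S}x_v^2$. Restricting $x$ to $V\setminus S$ reduces $\langle x,Ax\rangle$ by at most $2\sum_{u\in S}x_u(Ax)_u$. So, as in [8],
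$$\lambda(G-S)\ge\lambda-2\lambda\pi(S).$$

Put $\theta=2b\lambda/k$. We shall describe a procedure that reveals only edges meeting a nonempty random set $S$, and either *wins*, by finding a component with more than $k$ vertices, or *loses*. By the induction hypothesis for $G-S$, it is enough to arrange that
$$\mathbb E\big(e^{\theta\pi(S)};\ \text{lose}\big)\le1.\tag{9}$$

Suppose first that $x_r^2\ge8k/\lambda$. Take $S=\{r\}$, reveal the edges at $r$, and win if the number $X$ present exceeds $k$. By Cauchy–Schwarz, $d_r\ge\lambda^2x_r^2$. Hence
$$\mathbb P(X\le k)\le e^k\,\mathbb Ee^{-X}\le e^{k-pd_r/2}\le e^{-\lambda x_r^2/8}\le e^{-\theta x_r^2},$$
which is (9).

From now on, suppose that $x_r^2<8k/\lambda$, and put $\sigma=10k/\lambda$. Run the depth-first search from $r$, now letting a test succeed exactly when its edge is in $G(p)$. Let $v_i$ be the vertex tested at step $i$, let $q_i\le p$ be the conditional probability of success, and let $\xi_i$ be the indicator of success. Writing $S_j$ for the set found after $j$ tests, define
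$$M_j=x(S_j)-\sum_{i\le j}q_ix_{v_i},\qquad Y_j=M_j-\zeta x(S_j).$$
Then $(M_j)$ is a martingale, and $Y_0\ge x_r/2>0$.

Stop at the first time $\nu$ at which either $|S_\nu|>k$ (a win) or $Y_\nu\le0$ (a loss). These are exclusive, because a successful test does not decrease $Y$. One of them must occur. Indeed, if the search runs out of tests with $|S_j|\le k$, then
$$\sum_{i\le j}q_ix_{v_i}\ge p\sum_{u\in S_j}\sum_{v\notin S_j}\beta_{uv}x_v\ge p(\lambda-k)x(S_j)\ge(1-\zeta)x(S_j),$$
so $Y_j\le0$.

Let $S=S_\nu$, $\Pi=\pi(S)$ and $R=\sum_{i\le\nu}q_ix_{v_i}^2$. At most $k$ vertices carry out tests, and $\|x\|=1$, so
$$R\le pk\le2k/\lambda,\qquad\mathbb E\Pi=x_r^2+\mathbb ER.\tag{10}$$

We first bound the probability of a win from below. Let $\kappa=(1-2\zeta^2)^{-1}\le e^{4\zeta^2}$. Condition on the history before a step $i\le\nu$, and abbreviate $q=q_i$, $z=x_{v_i}$ and $W=Y_{i-1}-qz$. If the test succeeds, then $W+z=Y_i+\zeta z$. Since $\kappa^{-1}+2\zeta^2=1$, Cauchy–Schwarz gives
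$$\kappa Y_i^2\ge(W+z)^2-z^2/2.$$
If the test fails, then $Y_i=W\ge-qz$, so $(Y_i)_+^2\ge W^2-q^2z^2$. The conditional expectation of $\kappa^{\xi_i}(Y_i)_+^2$ is therefore at least
$$q(W+z)^2+(1-q)W^2-\tfrac12qz^2-q^2z^2=Y_{i-1}^2+\big(\tfrac12-2q\big)qz^2\ge Y_{i-1}^2+\tfrac14qz^2.$$
Multiply by $\kappa^{|S_{i-1}|-1}\ge1$ and sum over the steps. Since $|S|-1\le k$, this gives
$$\kappa^k\,\mathbb E(Y_\nu)_+^2\ge Y_0^2+\tfrac14\mathbb ER\ge\tfrac14\mathbb E\Pi.\tag{11}$$

Rosenthal's inequality for martingales [10, Theorem 2.12] states that, for martingale differences $\delta_i$ and an absolute constant $C$,
$$\mathbb E\Big(\sum_i\delta_i\Big)^4\le C\,\mathbb E\Big(\sum_i\mathbb E(\delta_i^2\mid\mathcal F_{i-1})\Big)^2+C\sum_i\mathbb E\delta_i^4.$$
For $M$ stopped at $\nu$, the conditional variances sum to at most $R\le\sigma$, each $\delta_i^2\le\sigma$, and $M_0^2=x_r^2\le\sigma$. Thus $\mathbb EM_\nu^4\le C'\sigma\mathbb E\Pi$ for an absolute constant $C'$. Now $(Y_\nu)_+\le|M_\nu|$, and $(Y_\nu)_+$ vanishes on a loss. By (11) and Cauchy–Schwarz,
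$$\mathbb P(\text{win})\ge\frac{\big(\mathbb E(Y_\nu)_+^2\big)^2}{\mathbb EM_\nu^4}\ge\frac{e^{-8\zeta^2k}\,\mathbb E\Pi}{16C'\sigma}.\tag{12}$$

Next we bound the exponential moment of $\Pi$, by the argument of Khas'minskii's lemma. Write $\Pi=\sum_{i\ge0}\eta_i$, where $\eta_0=x_r^2$, $\eta_i=\xi_ix_{v_i}^2$ for $1\le i\le\nu$, and $\eta_i=0$ afterwards. By (10), given the first $i$ tests, $\sum_{j\ge i}\eta_j$ has expectation at most $\sigma$. Summing over the indices from last to first, we get
$$\mathbb E\Pi^m\le m!\,\mathbb E\sum_{i_1\le\dots\le i_m}\eta_{i_1}\cdots\eta_{i_m}\le m!\,\sigma^{m-1}\mathbb E\Pi.$$
Since $\theta\sigma=20b\le1/2$, it follows that
$$\mathbb Ee^{\theta\Pi}\le1+2\theta\,\mathbb E\Pi=1+40b\,\mathbb E\Pi/\sigma.$$
If $b_0\le1/(640C')$, then by (12) this is at most $1+\mathbb P(\text{win})$. As $e^{\theta\Pi}\ge1$, inequality (9) follows. □

PROOF OF THEOREM 3. Taking $c_0\le(\log2)/32$, we may assume that $\delta\le1/32$. We may also assume that $k=\delta L(\lambda,\varepsilon)\ge1$. Since $L(\lambda,\varepsilon)\le\max\{\lambda,\lambda^{2/3}\}$, this forces $\lambda\ge32$, so $p\le1/8$.

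Write $\varepsilon_\pm=\max\{\pm\varepsilon,0\}$, and apply Lemma 9 with $\zeta=\varepsilon_-+1/(4\sqrt k)$. We have $8\zeta^2k\le16\varepsilon_-^2k+1$ and $(\lambda-\lambda_0)/k=(\varepsilon+\zeta)/(pk)-1$. Hence
$$\mathbb P(C_1\le k)\le2\exp\Big(-\frac{b_0}{8e}\,\Xi\Big),\qquad\text{where }\ \Xi=\frac\lambda k\big(\varepsilon_++k^{-1/2}\big)e^{-16\varepsilon_-^2k}.$$
If $\varepsilon>2\lambda^{-1/3}$, then $\Xi\ge1/\delta$. If $|\varepsilon|\le2\lambda^{-1/3}$, then $\Xi\ge e^{-2}\delta^{-3/2}$. In the remaining case, $z=|\varepsilon|^3\lambda>8$, and
$$\Xi=z^{1-16\delta}(\delta\log z)^{-3/2}\ge\delta^{-3/2}z^{1/2}(\log z)^{-3/2}.$$
In each case $\Xi$ is at least a positive absolute constant times $1/\delta$. □

4.2. *Dense graphs.* The matching upper bounds use standard generating function arguments. The first is a form of the external field method of Aizenman and Barsky [1]; for closely related bounds, see [14].

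PROOF OF THEOREM 4. We suppress the index $n$. Since $d\le\lambda\le n$, we have $L(\lambda,\varepsilon)=\Theta(L(n,\varepsilon))$, so Theorem 3 gives the lower bound.

Let $B=-\log(1-p)A$. This matrix has entries $O(1/n)$ and norm $1+\varepsilon'$, where $\varepsilon'=\varepsilon+O(1/n)$. Let $X_v$ be the total size of the multi-type Poisson branching process with mean matrix $B$, started from one particle of type $v$. As $1-(1-p)^\beta\ge p\beta$ for $0\le\beta\le1$, the order of the component of $v$ is stochastically dominated by $X_v$. Therefore
$$\mathbb P(C_1\ge k)\le\frac1k\sum_v\mathbb P(X_v\ge k).\tag{13}$$
We take $k=RL(n,\varepsilon)$, where $R$ is large.

Suppose that $\varepsilon\ge-2n^{-1/3}$. The vector with entries $f_v=1-\mathbb Ee^{-X_v/k}$ satisfies $-\log(1-f_v)=1/k+(Bf)_v$. Multiplying by $f_v$ and summing gives
$$\frac12\sum_vf_v^3\le\frac1k\sum_vf_v+\varepsilon'_+\sum_vf_v^2.$$
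Put $m=(n^{-1}\sum_vf_v^3)^{1/3}$. By Hölder's inequality, $m^2/2\le1/k+\varepsilon'_+m$, so $m\le2\varepsilon'_++\sqrt{2/k}$. Since $\mathbb P(X_v\ge k)\le2f_v$, the bound (13) is at most $2nm/k=O(1/R)$.

Now suppose that $\varepsilon<-2n^{-1/3}$, and put $\zeta=-\varepsilon'\sim|\varepsilon|$. The matrix $B'=(1+\zeta/2)B$ has norm at most $1-\zeta/2$, and its rows have norm $O(n^{-1/2})$. So for $s>0$, the entries of
$$z=2s\sum_{j\ge0}(B')^j\mathbf 1$$
are $O(s/\zeta)$. Choose $s$ to be a small constant times $\zeta^2$, so that they are at most $\zeta/2$. Then
$$\log(1+z_v)\ge\frac{z_v}{1+\zeta/2}\ge s+(Bz)_v.$$
Induction on the number of generations gives $\mathbb Ee^{sX_v}\le1+z_v$. Thus (13) is at most $n\zeta/(k(e^{sk}-1))$. Writing $h=|\varepsilon|^3n>8$, this is $O(h/(h^{aR}-1))$ for some constant $a>0$. It tends to zero as $R\to\infty$, uniformly in $h$. □

**5. Complete bipartite graphs.** To prove Theorem 2, we make the exploration slightly subcritical until so many vertices have been used that the rest of the graph is subcritical too.

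PROOF OF THEOREM 2. Call the $N$ vertices on one side *hubs* and the $\Delta$ others *leaves*. All implicit constants are absolute, and $\varepsilon^3N$ is assumed large. Note that $pN\le1.1$ and $p\Delta=(1+\varepsilon)\lambda/N\ge1$. Put $j=\lceil3\varepsilon N\rceil$ and $m=\lceil\varepsilon N/10\rceil$.

Explore $G(p)$ by processing one hub at each step. Choose a found but unprocessed hub if there is one, and otherwise start a new component at an unfound hub. Test its edges to the unfound leaves. Then, for each new leaf in turn, test its edges to the unfound hubs. Stop when all found hubs have been processed and there are at least $j$ of them. Each explored component starts within the first $j$ steps.

Define a second law $\mathbb Q$ as follows. In every step that begins with fewer than $j$ hubs found, tests from leaves to hubs succeed with probability $(1-3\varepsilon)p$. All other edges have probability $p$. Each altered test contributes $O(\varepsilon^2p)$ to the relative entropy of $\mathbb Q$ with respect to $\mathbb P$. There are at most $j$ altered steps, each with at most $p\Delta N$ such tests in expectation. So the relative entropy is
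$$\mathcal H=O(\varepsilon^2j)=O(\varepsilon^3N).\tag{14}$$

Let $X_i$ and $X_i'$ be the numbers of hubs and leaves found by the tests of step $i$, both taken to be zero after we stop. Under $\mathbb Q$, whether or not the step is altered, $X_i$ has conditional mean at most
$$(1-3\varepsilon)p^2N\Delta\le1-\varepsilon.$$
Its conditional second moment is $O(1)$, since it is dominated by a sum of $\mathrm{Bin}(\Delta,p)$ independent $\mathrm{Bin}(N,p)$ variables. The conditional mean and variance of $X_i'$ are at most $p\Delta$.

Apply Doob's $L^2$ inequality to the first $j+m$ steps. With $\mathbb Q$-probability $1-O(1/(\varepsilon^3N))$, the partial sums of the $X_i$ stay within $\varepsilon m/3$ of the sums of their conditional means, and those of the $X_i'$ stay within $p\Delta m/2$ of theirs. On this event, any $m$ consecutive steps in this range find fewer than $m$ hubs. Hence each explored component has at most $m$ hubs and at most $2p\Delta m$ leaves. Its order is then at most $3p\Delta m\le\varepsilon\lambda$.

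The edges among the remaining vertices are untested, and at most $(1-3\varepsilon)N$ hubs remain. So the adjacency matrix $A'$ of what remains of $G$ satisfies $\|pA'\|\le\sqrt{1-\varepsilon}\le1-\varepsilon/2$. By counting walks, the sum of the squares of the remaining component orders has conditional expectation at most
$$\sum_{i\ge0}\langle\mathbf 1,(pA')^i\mathbf 1\rangle\le4\Delta/\varepsilon.$$
By Markov's inequality, one of these components has more than $\varepsilon\lambda$ vertices with probability at most $4/(\varepsilon^3N)$.

Thus the event $E=\{C_1\le\varepsilon\lambda\}$ has $\mathbb Q(E)\ge1/2$ when $\varepsilon^3N$ is large enough. The standard entropy inequality $\mathbb Q(E)\log(1/\mathbb P(E))\le\mathcal H+\log2$, together with (14), completes the proof. □
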